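\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\Ht}{\widetilde H}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb Z_{\geq0}}
\newcommand{\m}{\mathfrak m}
\newcommand{\g}{\mathfrak g}
\title{\bfseries Nevo--Peeva theorems for Koszul varieties: Regularity of powers, centralizers and degenerations to graphs}
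\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $R=S/I$ be a Koszul algebra over a field of characteristic zero whose projective scheme is smooth or, more generally, a local complete intersection. We prove that
\[
 \reg I^q\leq 2q+\reg I-2\qquad(q\geq1).
\]
Thus the bound recently established for edge ideals holds for Koszul varieties of every dimension. We bound the eventual constant of $\reg I^q$ by the cohomological dimensions of centralizers in the homotopy Lie algebra of $R$. This gives a notion of gap-free Koszul algebra, which agrees with the usual one for graphs and forces large powers to have linear resolutions. If $R$ degenerates to the quotient by an edge ideal $I(G)$, then $\reg I^q\leq\reg I(G)^q$ for every $q$. If $I(G)$ is an initial ideal of $I$ and $G$ is gap-free, then $\reg I^q=\max\{2q,\reg I+q-1\}$. The upper bounds come from results on symmetric powers of the cotangent complex, which hold for all Koszul algebras. For ordinary powers a hypothesis on singularities is needed: an ideal with a squarefree quadratic initial ideal can have a square of doubly exponential regularity.
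\end{abstract}

\section{Introduction}
Let $K$ be a field of characteristic zero, let $S=K[x_1,\ldots,x_n]$ be standard graded with maximal ideal $\m$, and let $0\ne I\subseteq\m^2$ be a homogeneous ideal. Put $R=S/I$. Regularity is always taken over $S$, so $\reg I=\reg R+1$. The algebra $R$ is \emph{Koszul} if $K$ has a linear resolution over $R$. We say that $\Proj R$ is a \emph{local complete intersection} (lci) if $I_{\mathfrak p}$ is generated by a regular sequence for every homogeneous prime $\mathfrak p\supseteq I$ other than $\m$. Smooth schemes are lci.

The basic Koszul algebras are the quotients $R_G$ by edge ideals $I(G)$. Nevo and Peeva \cite{NP} asked whether the large powers of $I(G)$ have linear resolutions when $G$ is \emph{gap-free}, that is, when no two disjoint edges form an induced subgraph. Dupont Garc\'ia \cite{D} and H\`a \cite{Ha} proved this independently, and \cite{D} gives the formula $\reg I(G)^q=\max\{2q,\reg I(G)+q-1\}$ for these graphs. Dupont Garc\'ia and Mart\'inez-Bernal \cite[Theorem 1.1]{DM} then showed that every graph with an edge satisfies
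\begin{equation}\label{eq:DM}
 \reg I(G)^q=\max\{q+\rho(G),\,2q+\sigma(G)\}.
\end{equation}
Here $\rho(G)=\reg R_G$ and $\sigma(G)=\max_{e\in E(G)}\rho(G-N[e])$, where $N[\cdot]$ is the closed neighborhood. One has $\sigma(G)=0$ exactly for gap-free graphs. Formula \eqref{eq:DM} implies the inequality $\reg I(G)^q\leq2q+\reg I(G)-2$ conjectured in \cite{BBH}. These proofs use monomial combinatorics, and the last question of \cite{D} asks for analogues for other quadratic ideals.

Much less is known for projective varieties. Bounds on $\reg I^q$ in terms of $\reg I$ hold when $\dim R\leq1$ \cite{Ch,EHU}. For a smooth variety $X$ whose ideal is generated by quadrics, Bertram, Ein and Lazarsfeld \cite{BEL} bound the regularity of the sheaf $\mathcal I_X^q$ by $2q+\operatorname{codim}X-1$. Ein, H\`a and Lazarsfeld \cite{EHL} bound that of the ideal $I^q$ by $2q+n-1$. Both constants grow with the embedding dimension. The bound $q\cdot\reg I$ is proved in \cite{EHL} for the saturation degree of $I^q$ when $X$ is a curve, and for the regularity of $\mathcal I_X^q$ when $X$ is a surface.

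We show that the upper bounds for edge ideals extend to Koszul varieties. Two definitions are needed. Let $L=\bigoplus_{i\geq1}L_i$ be the homotopy Lie superalgebra of a Koszul algebra $R$, whose enveloping algebra is $\Ext_R(K,K)$, and put $\g=L_{\geq2}$. After extending $K$ to its algebraic closure, set
\[
 Z(\xi)=\{\eta\in\g:[\xi,\eta]=0\},\qquad
 \zeta(R)=\max_{0\ne\xi\in L_2}\cd Z(\xi),
\]
where $\cd$ is cohomological dimension. Then $1\leq\zeta(R)\leq\reg R$. We call $R$ \emph{gap-free} if $Z(\xi)=K\xi$ for every nonzero $\xi\in L_2$, which is equivalent to $\zeta(R)=1$. We shall prove that $\zeta(R_G)=\sigma(G)+1$.

We say that $R$ \emph{degenerates to the graph $G$} if there are a discrete valuation ring $O\supseteq\mathbb Q$ and an $O$-flat graded quotient of $O[x_1,\ldots,x_n]$ with the following properties. Its generic fiber is isomorphic to $R$ over a common extension field. Its special fiber is a quotient of $R_G$, formed over the residue field, by a possibly empty regular sequence of linear forms. If $I$ has a quadratic Gr\"obner basis, then $R$ degenerates to the graph obtained by polarizing the initial ideal.

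\begin{theorem}\label{thm:main}
Let $R=S/I$ be a Koszul algebra over a field of characteristic zero, and suppose that $\Proj R$ is lci.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $q\geq1$,
\begin{equation}\label{eq:main}
 \boxed{\reg I^q\leq2q+\reg I-2.}
\end{equation}
\item For all large $q$, $\reg I^q\leq2q+\zeta(R)-1$. In particular, if $R$ is gap-free, then all large powers of $I$ have linear resolutions.
\item If $R$ degenerates to $G$, then for every $q\geq1$,
\[
 \reg I^q\leq\max\{q+\rho(G),\,2q+\sigma(G)\}=\reg I(G)^q.
\]
\item If an initial ideal of $I$ is the edge ideal of a gap-free graph, then for every $q\geq1$,
\[
 \reg I^q=\max\{2q,\ \reg I+q-1\}.
\]
\end{enumerate}
\end{theorem}

Formula \eqref{eq:DM} is used only to identify the maximum in (iii) with $\reg I(G)^q$. The schemes $\Proj R_G$ are seldom lci, so Theorem~\ref{thm:main} does not contain \eqref{eq:DM}. We claim no converse to (ii) for ordinary powers, and we do not treat positive characteristic.

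\subsection{The derived results and the proof strategy}
We replace $I^q/I^{q+1}$ by a complex $C^q$ of free $R$-modules, the $q$th symmetric power of the shifted cotangent complex of $S\to R$. For a complex $M$ of graded $S$-modules put
\[
 \reg M=\sup\{j-i:\Tor_i^S(M,K)_j\ne0\},
\]
and let $\reg_NM$ be the same supremum restricted to $i\leq N$. The next two results have no hypothesis on singularities.

\medskip\noindent\textbf{Centralizer formula (Lemma~\ref{lem:linear} and Theorem~\ref{thm:central}).}
\emph{For every Koszul algebra, $\reg C^q\leq2q+\reg R$ for all $q$. For each sufficiently large $N$, one has $\reg_NC^q=2q+\zeta(R)$ for all large $q$.}

\medskip\noindent\textbf{Bound for graphs (Theorem~\ref{thm:graph} and Lemma~\ref{lem:semi}).}
\emph{If $R$ degenerates to $G$, then $\reg C^q\leq\max\{q+\rho(G),\,2q+\sigma(G)+1\}$ for all $q$.}

\medskip
Ordinary powers need not form a flat family along a flat degeneration, but the complexes $C^q$ do. This lets us pass from a variety to a very singular monomial scheme. There the computation reduces to Hochschild homology, which is controlled by a toric hyperplane arrangement. On an lci scheme, $C^q$ differs from $I^q/I^{q+1}$ by modules of finite length, and a local cohomology argument transfers the bounds.

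\paragraph{Principal consequences.}
Equality holds in \eqref{eq:main} for all $q$ when $R$ is a quadric section. The bounds $q\cdot\reg I$ of \cite{EHL} hold for smooth Koszul varieties of every dimension. For symbolic powers, \eqref{eq:main} allows arbitrary isolated singularities. These statements, and a version for varieties that are not Koszul, are proved in Section~\ref{sec:consequences}.

\section{Minimal models and conormal complexes}\label{sec:models}
Complexes have a homological degree and an internal degree. Algebras are graded commutative for the homological degree, and square brackets denote free graded commutative extensions. For a graded module $M$, let $a_j(M)$ be the top degree of $H^j_\m(M)$. Thus $\reg M=\max_j(a_j(M)+j)$ when $M$ is finitely generated.

We recall some standard facts from \cite[Sections 7.2 and 10.2]{Av}; for their use with Koszul algebras see \cite{ACI}. The ring $R$ has a \emph{minimal model} $A=S[Y]\to R$, unique up to isomorphism. This is a quasi-isomorphism of differential graded algebras. The space of variables is $Y=\bigoplus_{i\geq1}Y_i$, with $Y_i$ finite dimensional and of homological degree $i$, and $\partial Y\subseteq(\m,Y)^2$. As a graded vector space, $Y_i$ is a summand of $\Tor^R_{i+1}(K,K)$. The algebra $R$ is Koszul if and only if every $Y_i$ lies in internal degree $i+1$.

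Let $dY$ be a copy of $Y$ with the same internal degrees and with homological degrees lowered by one. Let $d$ be the $S$-linear odd derivation of $D=A[dY]$ with $y\mapsto dy\mapsto0$, and put $\partial(dy)=-d(\partial y)$. The \emph{weight} of a monomial is its number of factors from $dY$. It is preserved by $\partial$ and written as a superscript. Define
\[
 C=R\otimes_AD=R[dY],\qquad W=D/\m D=K[Y,dY].
\]
Each $D^q$ is a semifree $A$-module, so $D^q\to C^q$ is a quasi-isomorphism. Since $D^q$ is free over $S$,
\begin{equation}\label{eq:tor}
 \Tor^S(C^q,K)=H(W^q).
\end{equation}
We have $C^0=R$ and $C^q=\Sym^q_RC^1$. In characteristic zero, $C^1$ is the cotangent complex of $S\to R$, shifted so that $H_0(C^1)=I/I^2$. If $I_{\mathfrak p}$ is generated by a regular sequence, then $C^1_{\mathfrak p}$ has no other homology. For these facts see \cite{Q}, and also \cite{AH,Br}.

Let $\delta$ be the dimension of the closed subset of $\operatorname{Spec}R$ where $I$ is not locally generated by a regular sequence, with $\delta=0$ if this set is empty. Thus $\Proj R$ is lci exactly when $\delta=0$. The following proposition does not require $R$ to be Koszul.

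\begin{proposition}[Comparison]\label{prop:compare}
For all $q\geq0$ and $j\geq\delta$,
\[
 a_j(I^q/I^{q+1})\leq\sup_{i\geq0}a_{j+i}(C^q_i)
 \qquad\text{and}\qquad
 a_j(I^q/I^{q+1})+j\leq\reg_nC^q .
\]
\end{proposition}
\begin{proof}
Suppose that $I_{\mathfrak p}$ is generated by a regular sequence. Then $C^1_{\mathfrak p}$ is a free resolution of the free module $(I/I^2)_{\mathfrak p}$, so it is homotopy equivalent to that module. Its tensor powers have no higher homology, and $C^q_{\mathfrak p}$ is a summand of the $q$th one. Moreover the surjection
\[
 H_0(C^q)=\Sym_R^q(I/I^2)\longrightarrow I^q/I^{q+1}
\]
is an isomorphism at $\mathfrak p$. Hence its kernel and all $H_i(C^q)$ with $i\geq1$ have dimension at most $\delta$.

Let $F$ be a complex in nonnegative homological degrees that is quasi-isomorphic to $C^q$. Tensor it with the \v Cech complex on $x_1,\ldots,x_n$, and let $\mathbb H^j$ be the total cohomology. The \v Cech complex is finite, so both spectral sequences converge. In the one with terms $H^k_\m(H_i(F))$, no differential enters $H^j_\m(H_0(F))$. Those leaving it land in subquotients of $H^{j+i+1}_\m(H_i(F))$ with $i\geq1$, and these modules vanish. We obtain surjections
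\[
 \mathbb H^j\twoheadrightarrow H^j_\m(H_0(C^q))\twoheadrightarrow H^j_\m(I^q/I^{q+1}).
\]
By the other spectral sequence, $\mathbb H^j$ vanishes in degrees above $\sup_i a_{j+i}(F_i)$.

Taking $F=C^q$ proves the first inequality. For the second, take the minimal $S$-free resolution of $C^q$. Then only $i=n-j$ contributes, and $a_n(F_{n-j})\leq\reg_nC^q+(n-j)-n$.
\end{proof}

Regularity estimates from complexes that are exact off a small set are classical. In \cite{EHL} they are applied to the symmetric powers \cite{We} of a resolution of $I$ over $S$, which are exact only off $X$. The complexes $C^q$ have the advantage of being exact along the lci locus of $X$ too.

\section{Koszul algebras and centralizers}\label{sec:lie}
In this section $R$ is Koszul and $K$ is algebraically closed.

\begin{lemma}[Linearity]\label{lem:linear}
For every $q\geq0$, $\reg C^q\leq2q+\reg R$.
\end{lemma}
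\begin{proof}
A variable in $dY_i$ has homological degree $i-1$ and internal degree $i+1$. So $C^q_i$ is a sum of copies of $R(-2q-i)$. Now use the spectral sequence $\Tor^S_k(C^q_i,K)\Rightarrow\Tor^S_{i+k}(C^q,K)$.
\end{proof}

For degree reasons, $\partial y$ is a quadratic form in the variables of $A$. Thus $A$ is the Chevalley--Eilenberg cochain algebra of a Lie superalgebra. This is $L$, with $L_1=S_1^*$ and $L_{i+1}=Y_i^*$, where $L_i$ has the parity of $i$. Likewise $A/\m A=K[Y]$ is the cochain algebra of $\g$.

For a graded subalgebra $\mathfrak h\subseteq\g$, the number $\cd\mathfrak h=\sup\{p:H^p(\mathfrak h;K)\ne0\}$ is the global dimension of $U(\mathfrak h)$. It is monotone under inclusion, because $U(\mathfrak h')$ is free over $U(\mathfrak h)$ for $\mathfrak h\subseteq\mathfrak h'$. Since $H(K[Y])=\Tor^S(R,K)$, we have $\cd\g=\reg R$. Hence $1\leq\zeta(R)\leq\reg R$. If $\cd Z(\xi)=1$, then $U(Z(\xi))$ is a free associative algebra with the central element $\xi$. It therefore has a single generator, and $Z(\xi)=K\xi$. This proves the assertions about $\zeta$ made before the definition of degeneration, except the formula for graphs.

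Let $p$ denote the number of factors from $Y$ in a monomial of $W$. The differential raises $p$ by one, and we write $H^p$ for the resulting cohomology. A monomial of weight $q$, internal degree $j$ and homological degree $i$ satisfies
\begin{equation}\label{eq:strand}
 j-i=2q+p.
\end{equation}
Define its \emph{excess} to be $e=j-2q=i+p$. The excess is preserved by $\partial$. The variables in $dY_1$ are cycles of excess zero, and all other variables have positive excess. The polynomial ring $P=K[dY_1]$, graded by weight, is the coordinate ring of the vector space $L_2$. So the part $W_{(e)}$ of excess $e$ is a bounded complex of finitely generated free graded $P$-modules.

For $\xi\in L_2$ let $W(\xi)=W\otimes_PK$ be the fiber at $\xi$. It retains the gradings by $p$ and $e$.

\begin{lemma}[Fibers]\label{lem:fiber}
The largest $p$ with $H^p(W(\xi))\ne0$ is $\cd Z(\xi)$.
\end{lemma}
\begin{proof}
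Put $Z=Z(\xi)$ and $c=\cd Z$. We have $W(\xi)=K[Y,dY_{\geq2}]$. Its differential is $\partial_0+\partial_1$, where $\partial_0$ preserves polynomial degree and $\partial_1$ raises it by one. The derivation $\partial_0$ vanishes on $Y$. The element $\partial_0(dy)$ arises from $-d(\partial y)$ by evaluating the factors in $dY_1$ at $\xi$. Up to sign it is the linear form $y\circ\operatorname{ad}\xi$ on $\g$. Hence the cokernel of $\partial_0:dY_{\geq2}\to Y$ is the graded dual $Z^*$. Let $Q$ be the kernel of this map.

Sending $dY_{\geq2}$ to zero and restricting $Y$ to $Z$ therefore defines a surjective chain map
\[
 \pi:W(\xi)\longrightarrow K[Z^*]
\]
onto the cochain algebra of $Z$. It suffices to prove that $H^p(\ker\pi)=0$ for $p>c$. Indeed, the long exact sequence then shows that $H^p(W(\xi))$ vanishes for $p>c$ and maps onto $H^c(Z;K)\ne0$ for $p=c$.

Filter by polynomial degree. This filtration, like the next one, is finite in each excess. In characteristic zero, forming the free graded commutative algebra on a complex commutes with homology. So the $\partial_0$-homology of $W(\xi)$ is $K[Z^*]\otimes K[Q]$. The map induced by $\pi$ is the projection onto $K[Z^*]$, and the $\partial_0$-homology of $\ker\pi$ is $K[Z^*]\otimes K[Q]_+$.

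The next differential is a derivation that raises both $p$ and the polynomial degree by one. On $K[Z^*]$ it is the Chevalley--Eilenberg differential, because $\pi$ is a chain map. It sends $Q$ into $Z^*\otimes Q$, which lowers the excess of the factor in $K[Q]$. Filter by the excess of that factor. The associated graded complex is a sum of copies of the cochain complex of $Z$, with no shift in $p$. It has no cohomology above degree $c$, as required.
\end{proof}

\begin{theorem}[Centralizer formula]\label{thm:central}
For every $N\geq0$ we have $\reg_NC^q\leq2q+\zeta(R)$ for all large $q$. If $N$ is large enough, equality holds for all large $q$.
\end{theorem}
\begin{proof}
Write $\zeta=\zeta(R)$. For a bounded cochain complex of finite free modules over a local ring, Nakayama's lemma shows that the top nonzero cohomology occurs in the same degree as for its closed fiber. Apply this to the localizations of $W_{(e)}$ at the points $\xi\ne0$. By Lemma~\ref{lem:fiber}, for $p>\zeta$ the finitely generated $P$-module $H^p(W_{(e)})$ is supported at the origin. It thus vanishes in large weights.

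Every variable of $Y$ has positive homological degree, so $p\leq i$. Homological degrees $i\leq N$ therefore involve only the finitely many excesses $e\leq2N$. The inequality now follows from \eqref{eq:tor} and \eqref{eq:strand}.

Choose $\xi\ne0$ with $\cd Z(\xi)=\zeta$. By the same argument, $\xi$ lies in the support of $H^\zeta(W_{(e)})$ for some $e$. This module is then nonzero in all large weights. Equality follows for $N\geq e-\zeta$.
\end{proof}

\section{The conormal complexes of a graph}\label{sec:graph}
Let $G$ be a graph on $V$ with at least one edge, and let $R=R_G$. Write $\Ind(G)$ for the independence complex. By Hochster's formula, $\rho(G)$ is the largest $k$ such that $\Ht^{k-1}(\Ind(G[X]);K)\ne0$ for some $X\subseteq V$. Consequently $\rho$ is monotone on induced subgraphs, additive on disjoint unions, and zero on edgeless graphs.

\begin{theorem}\label{thm:graph}
For $R=R_G$ and every $q\geq0$,
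\[
 \reg C^q\leq\max\{q+\rho(G),\ 2q+\sigma(G)+1\}.
\]
\end{theorem}

Choose the minimal model $A$ to be $\NN^V$-graded. The multidegrees supported in a set $T\subseteq V$ span a minimal model of $R_{G[T]}$. By uniqueness, it is isomorphic to the tensor product of the models of the components of $G[T]$. Hence \emph{the support of every variable in $Y$ induces a connected graph with an edge}.

We enlarge $D$ by new variables of internal multidegree $e_v$: an odd variable $dx_v$ of homological degree $-1$, and an even variable $\tau_v$ of homological degree $0$. Put
\[
 \Omega=A[dx,dY],\qquad E=\Omega[\tau].
\]
On $\Omega$ the derivation $d$ is now only $K$-linear, with $x_v\mapsto dx_v$. The differential is given by
\[
 \partial(dx_v)=0,\qquad \partial(dy)=-d(\partial y),\qquad \partial\tau_v=dx_v.
\]
The new variables have weight one.

The projection $E^q\to D^q$ that kills $dx$ and $\tau$ is an $S$-linear quasi-isomorphism. To see this, filter by the degree in these variables. The associated graded complex is $D\otimes K[\tau,dx]$. The second factor is a polynomial de Rham complex, so it is acyclic in positive weights.

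\begin{lemma}[Hochschild vanishing]\label{lem:HH}
Let $\beta\in\NN^V$, and suppose that $G[\supp\beta]$ has $m\geq1$ components and no isolated vertex. If $H_i(\Omega^k)_\beta\ne0$, then $|\beta|-i\leq2k+m$.
\end{lemma}
\begin{proof}
The algebra $A$ is a free graded commutative resolution of $R$ over $K$. Its differential forms therefore compute Hochschild homology \cite{BV}, \cite[Section 5.4]{Lo}. In the usual convention $d$ has degree $+1$, so in ours $H_i(\Omega^k)$ is a summand of $\HH_{i+2k}(R)$. With $N=|\beta|$, we must show that $\HH_l(R)_\beta=0$ for $l<N-m$.

Replace each vertex $v$ by $\beta_v$ nonadjacent copies, and call the resulting graph $G'$. It has $N$ vertices and $m$ components. Give the circle its standard simplicial structure, with $l$-simplices $\{0,\ldots,l\}$. Let $\mathcal D\subseteq(S^1)^N$ be the union of the diagonals $\theta_u=\theta_v$ over the edges $uv$ of $G'$. The unnormalized relative $l$-chains of $((S^1)^N,\mathcal D)$ have as a basis the maps $V(G')\to\{0,\ldots,l\}$ with independent fibers.

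Permute the copies of each vertex. The orbits of these maps correspond to the tensors $u_0\otimes\cdots\otimes u_l$ of nonzero monomials of $R$ with total multidegree $\beta$. The face maps correspond to the Hochschild face maps. Coinvariants are exact in characteristic zero, so $\HH_l(R)_\beta$ is a quotient of
\[
 H_l\bigl((S^1)^N,\mathcal D;K\bigr)\cong H^{N-l}\bigl((S^1)^N\setminus\mathcal D;K\bigr).
\]
Each component of the complement is covered by a chamber of the arrangement $\theta_u-\theta_v\in\ZZ$ in $\mathbb R^N$. The chamber is convex. Its stabilizer in $\ZZ^N$ consists of the vectors that are constant on each component of $G'$. The component of the complement is thus homotopy equivalent to an $m$-torus, and has no cohomology above degree $m$.
\end{proof}

This argument is a cyclic analogue of the relation between bar complexes and diagonal arrangements in \cite{PRW}. For toric graphic arrangements see \cite{ERS}.

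For an induced subgraph $H$, let $B(H)$ be the quotient of $K[x_v,dx_v,\tau_v:v\in V(H)]$ by the monomials whose part in $x$ and $dx$ has a support that is not independent. It is a complex with $\partial\tau_v=dx_v$. The variables $x_v$ outside $H$ act on it as zero; adjoining such variables does not change regularity.

\begin{lemma}[Independent supports]\label{lem:B}
For every $q\geq0$, $\reg B(H)^q\leq q+\rho(H)$.
\end{lemma}
\begin{proof}
The complex splits according to the multidegree $a$ in the variables $dx,\tau$, where $|a|=q$. Put $U=\supp a$. The terms of the $a$-summand are the modules
\[
 R_H/(x_v:v\in N_H(F))\cdot dx_F\,\tau^{a-F},\qquad F\subseteq U\text{ independent}.
\]
These are shifts of Stanley--Reisner rings, so their Tor modules lie in squarefree $x$-degrees.

Tensor with the Koszul complex on the variables of $H$, with exterior generators $\epsilon_v$, and fix a squarefree $x$-degree $X$. A basis is given by the elements
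\[
 \epsilon_{X\setminus F'}\,x_{F'}\,dx_F\,\tau^{a-F},\qquad F'\subseteq X,\quad F\subseteq U,\quad F\cup F'\text{ independent}.
\]
For such an element, internal degree minus homological degree is $q+|F|+|F'|$. The differential adds a vertex to $F$ or to $F'$. After rescaling the basis, we obtain the augmented cochain complex of the simplicial complex on the disjoint union $X\sqcup U$ whose faces are these pairs $(F',F)$.

That complex is $\Ind(H[X\cup U])$ with the vertices of $X\cap U$ doubled. Sending one copy of each doubled vertex to the other is a retraction contiguous to the identity, so the two complexes are homotopy equivalent. By Hochster's formula, cohomology occurs only for $|F|+|F'|\leq\rho(H)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
We bound $\reg E^q$. For a monomial of $E$, let $\gamma$ be the multidegree of its factor in $\Omega$. Its \emph{core} is the restriction of $\gamma$ to the nonisolated vertices of $G[\supp\gamma]$. The differential and multiplication by $x_v$ either preserve the core or enlarge it. Filter $E^q$ by the total degree of the core. This filtration is finite in each internal degree. Its successive quotients are sums of complexes $E^q_{[\beta]}$, spanned by the monomials with core $\beta$, and it suffices to bound their regularities.

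Let $T=\supp\beta$ and $H=G-N[T]$. The multidegrees with core $\beta$ are the sums $\beta+\alpha$ with $\alpha$ supported on an independent set of $H$. In a monomial of such a multidegree, all factors from $Y$ and $dY$ are supported in $T$, since their supports are connected and contain an edge. Raising the $v$th coordinate keeps the core equal to $\beta$ exactly when $v\in V(H)$ and $\supp\alpha\cup\{v\}$ is independent. Therefore
\begin{equation}\label{eq:piece}
 E_{[\beta]}\cong\Omega_\beta\otimes_KK[\tau_v:v\in N[T]]\otimes_KB(H)
\end{equation}
as complexes of $S$-modules. Here $S$ acts on the last factor, and the middle factor has zero differential.

For $\beta=0$, Lemma~\ref{lem:B} gives $\reg E^q_{[0]}\leq q+\rho(G)$. Otherwise let $m\geq1$ be the number of components of $G[T]$. Suppose the three factors of \eqref{eq:piece} have weights $k,k',k''$ with sum $q$. By Lemmas~\ref{lem:HH} and \ref{lem:B}, the corresponding summand has regularity at most
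\[
 (2k+m)+k'+(k''+\rho(H))\leq2q+m+\rho(H).
\]
Choose edges $f_1,\ldots,f_m$, one in each component of $G[T]$. The disjoint union of $f_2,\ldots,f_m$ and $H$ is an induced subgraph of $G-N[f_1]$. Hence $m-1+\rho(H)\leq\sigma(G)$, which finishes the proof.
\end{proof}

\begin{corollary}\label{cor:zeta}
We have $\zeta(R_G)=\sigma(G)+1$. In particular, $R_G$ is a gap-free algebra if and only if $G$ is a gap-free graph.
\end{corollary}
\begin{proof}
Theorems~\ref{thm:central} and \ref{thm:graph} give $\zeta(R_G)\leq\sigma(G)+1$. For an edge $f$, let $\xi\in L_2$ be nonzero of multidegree $f$, and let $H$ be the induced subgraph $f\sqcup(G-N[f])$. The multidegrees supported in $H$ span the Lie algebra $\g_H\subseteq\g$ of $R_H$. Since $R_H$ is a tensor product, $\g_H=K\xi\times\g_{G-N[f]}$. Thus $\g_H\subseteq Z(\xi)$, and $\cd Z(\xi)\geq\rho(H)=1+\rho(G-N[f])$.
\end{proof}

\section{Degenerations}\label{sec:degen}
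\begin{lemma}[Semicontinuity]\label{lem:semi}
If $R$ degenerates to $G$, then $R$ is Koszul and $\reg C^q(R)\leq\reg C^q(R_G)$ for every $q\geq0$.
\end{lemma}
\begin{proof}
Minimal models commute with field extension, so we may take $R$ to be the generic fiber. Let $\widetilde R$ be the family, let $t$ be a uniformizer of $O$, and put $R_0=\widetilde R/t\widetilde R$. Reduce the minimal model of $R_G$ modulo the regular sequence defining $R_0$. The result is a minimal model $A_0$ of $R_0$ with the same variables $Y$ and the same complex $W$.

We lift $A_0$ to a differential graded algebra $\widetilde A=O[x][Y]$, adjoining $Y_1,Y_2,\ldots$ in turn. By flatness, the generators of the ideal of $R_0$ lift to generators of the ideal of $\widetilde R$. This defines $\partial$ on $Y_1$.

Suppose that $\widetilde A^{(i)}=O[x][Y_{\leq i}]$ has been constructed, with reduction $A_0^{(i)}$. We have $H_k(A_0^{(i)})=0$ for $0<k<i$. Nakayama's lemma, applied in each internal degree, gives the same vanishing for $\widetilde A^{(i)}$. Also $H_0(\widetilde A^{(i)})=\widetilde R$. So $t$ is injective on $H_{i-1}(\widetilde A^{(i)})$, and $H_i(\widetilde A^{(i)})\to H_i(A_0^{(i)})$ is onto. Boundaries lift as well. The cycles $\partial y$ for $y\in Y_{i+1}$ therefore lift to homogeneous cycles, which completes the induction.

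The generic fiber of $\widetilde A$ resolves $R$, and $Y_i$ lies in internal degree $i+1$. Its differential is thus quadratic. Hence it is a minimal model, and $R$ is Koszul. Form the complex $W$ from $\widetilde A$. In each weight and internal degree it is a bounded complex of finite free $O$-modules. The homology of its generic fiber vanishes wherever that of its special fiber does. Now apply \eqref{eq:tor}.
\end{proof}

For the exact formula we need a lower bound. We use two theorems of Conca and Varbaro \cite{CV}. If $I$ has a squarefree initial ideal, then it has the same regularity as that initial ideal, and $R$ is cohomologically full. By Dao, De Stefani and Ma \cite{DDM}, the latter means that all the natural maps $\Ext^i_S(R,S)\to H^i_I(S)$ are injective. The filtration in the next proof is the Ext filtration of \cite{MP}.

\begin{lemma}\label{lem:lower}
If $I$ has a squarefree initial ideal, then $\reg I^q\geq\reg I+q-1$ for every $q\geq1$.
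\end{lemma}
\begin{proof}
Fix $i$, and let $M_q$ be the image of $\Ext^i_S(S/I^q,S)$ in $H^i_I(S)$. The partial derivatives act on $H^i_I(S)$ with degree $-1$, and they send $M_q$ into $M_{q+1}$. Indeed, resolve $S$ by injective modules over the Weyl algebra; these are injective over $S$. Then $M_q$ consists of the classes of cocycles killed by $I^q$, and a derivative of such a cocycle is killed by $I^{q+1}$.

If all partial derivatives kill $u\in H^i_I(S)$, then the annihilator of $u$ is a nonzero ideal closed under differentiation. It is therefore $S$, and $u=0$. So a nonzero element of degree $e$ in $M_1\cong\Ext_S^i(R,S)$ yields a nonzero element of degree $e-q+1$ in $M_q$. By local duality, $a_{n-i}(S/I^q)\geq a_{n-i}(R)+q-1$ for every $i$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $K$ is algebraically closed. Since $\delta=0$, Proposition~\ref{prop:compare} gives
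\begin{equation}\label{eq:gr}
 \reg(I^k/I^{k+1})\leq\reg_nC^k\leq\reg C^k\qquad(k\geq0).
\end{equation}
The module $S/I^q$ is filtered by the modules $I^k/I^{k+1}$ with $k<q$. Hence
\begin{equation}\label{eq:sum}
 \reg I^q\leq1+\max_{0\leq k<q}\reg C^k.
\end{equation}

(i) By Lemma~\ref{lem:linear}, the right side of \eqref{eq:sum} is at most $1+2(q-1)+\reg R=2q+\reg I-2$.

(ii) By \eqref{eq:gr} and Theorem~\ref{thm:central}, there is $q_0\geq1$ such that $\reg(I^q/I^{q+1})\leq2q+\zeta(R)$ for $q\geq q_0$. The sequence $0\to I^{q+1}\to I^q\to I^q/I^{q+1}\to0$ then gives
\[
 \reg I^{q+1}\leq\max\{\reg I^q,\ 2(q+1)+\zeta(R)-1\}.
\]
By induction, $\reg I^q\leq\max\{\reg I^{q_0},\,2q+\zeta(R)-1\}$ for $q\geq q_0$, and the second term dominates for large $q$. The ideal $I^q$ is generated in degree $2q$, so it is eventually linear when $\zeta(R)=1$.

(iii) By Lemma~\ref{lem:semi} and Theorem~\ref{thm:graph}, the right side of \eqref{eq:sum} is at most
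\[
 1+\max\{q-1+\rho(G),\ 2q-1+\sigma(G)\}.
\]

(iv) Let $I(G)$ be the initial ideal. Then $R$ degenerates to $G$, we have $\sigma(G)=0$, and $\rho(G)=\reg I-1$ by \cite{CV}. Part (iii) gives the upper bound. The lower bounds are $2q$, from the degrees of the generators, and $\reg I+q-1$, from Lemma~\ref{lem:lower}.
\end{proof}

\section{Consequences and scope}\label{sec:consequences}
Since $\reg I\geq2$, inequality \eqref{eq:main} implies $\reg I^q\leq q\cdot\reg I$. Both the saturation degree of $I^q$ and the regularity of its sheaf are at most $\reg I^q$. The two bounds of \cite{EHL} for curves and surfaces therefore hold for lci Koszul schemes of all dimensions.

\begin{corollary}[Quadric sections]\label{cor:section}
Under the hypotheses of Theorem~\ref{thm:main}, suppose that $R=R'/(f)$, where $R'$ is a graded quotient of $S$ and $f$ is a quadric that is a nonzerodivisor on $R'$. Then $\reg I^q=2q+\reg I-2$ for every $q\geq1$.
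\end{corollary}
\begin{proof}
The module $I^q/I^{q+1}$ maps onto the free $R$-module $f^qR'/f^{q+1}R'\cong R(-2q)$, which is therefore a summand of it. For $q\geq1$ we get
\[
 2q+\reg R\leq\reg(I^q/I^{q+1})\leq\max\{\reg I^q,\ \reg I^{q+1}-1\}.
\]
By \eqref{eq:main}, $\reg I^q<2q+\reg R$. So $\reg I^{q+1}\geq2(q+1)+\reg I-2$, and \eqref{eq:main} gives equality.
\end{proof}

\begin{corollary}[Singular schemes]
For every Koszul algebra, every $q\geq1$ and every $j\geq\delta$,
\[
 a_j(S/I^q)+j\leq2q+\reg I-3.
\]
If $I$ is radical and $\Proj R$ has isolated singularities, then $\reg I^{(q)}\leq2q+\reg I-2$.
\end{corollary}
\begin{proof}
The first statement follows from Proposition~\ref{prop:compare}, Lemma~\ref{lem:linear} and the filtration of $S/I^q$. In the second, $\delta\leq1$ and $\dim I^{(q)}/I^q\leq1$. So $H^j_\m(S/I^q)$ maps onto $H^j_\m(S/I^{(q)})$ for $j\geq1$, while $H^0_\m(S/I^{(q)})=0$.
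\end{proof}

\begin{corollary}[Equations of higher degree]
Let $\Proj R$ be lci, where $R$ need not be Koszul. If $I$ has a Gr\"obner basis in degrees at most $r$, then
\[
 \reg I^q\leq r(q-1)+\reg I+(r-2)\dim R\qquad(q\geq1).
\]
\end{corollary}
\begin{proof}
By \cite{ERT}, $\Tor^R_{i+1}(K,K)$ lies in degrees at most $(r-1)i+1$, and hence so does $Y_i$. Thus $C^k_i$ is generated in degrees at most $rk+(r-1)i$. Only the indices $i\leq\dim R$ contribute to the first inequality of Proposition~\ref{prop:compare}. It gives $\reg(I^k/I^{k+1})\leq rk+\reg R+(r-2)\dim R$. Conclude with the filtration of $S/I^q$.
\end{proof}

\section{Examples and limitations}\label{sec:examples}
\paragraph{Canonical curves and abelian varieties.}
The canonical ring of a smooth curve of Clifford index at least two is Koszul \cite{PP}, and $\reg I=4$. Hence $\reg I^q\leq2q+2$ in every genus. An abelian variety of dimension $g$, embedded by the $m$th power of an ample bundle with $m\geq4$, has a Koszul coordinate ring \cite{Ke} and $\reg I=g+2$. Hence $\reg I^q\leq2q+g$, although the codimension is at least $m^g-g-1$.

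\paragraph{The five-cycle.}
The five Pl\"ucker quadrics of the Grassmannian of lines in $\mathbb P^4$ have an initial ideal generated by the pairs of crossing diagonals of a pentagon. Its graph is a five-cycle together with five isolated vertices, and it is gap-free. Theorem~\ref{thm:main}(iv) gives $\reg I^q=\max\{2q,q+2\}$. This agrees with the known linearity of all powers of this Pfaffian ideal from the square on.

\paragraph{The complement of the icosahedron.}
Let $\Ind(G)$ be the boundary of the icosahedron, as in \cite[Counterexample 1.10]{NP}. Then $\rho(G)=3$ and $\sigma(G)=0$. The quotient of $R_G$ by a general linear form is the canonical ring of a nodal union of twenty lines, a graph curve of genus $11$ in the sense of \cite{BE}. A smoothing of this stable curve gives a smooth canonical curve whose coordinate ring degenerates to $G$. By Theorem~\ref{thm:main}(iii), its ideal satisfies $\reg I^2\leq5$ and $\reg I^q=2q$ for $q\geq3$.

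\subsection{Sharpness of the hypotheses}
Conca \cite{Co} found a nonradical ideal generated by quadrics that has a linear resolution and a nonlinear square. So \eqref{eq:main} fails for some Koszul algebras. It can fail by a very large margin, even for reduced algebras that degenerate to graphs.

\begin{proposition}\label{prop:wild}
There is a constant $c>0$ with the following property. For infinitely many $n$, some ideal $I$ in $n$ variables has an edge ideal as an initial ideal and satisfies
\[
 \reg I^2\geq2^{2^{c\,n^{1/4}}}.
\]
Such an ideal is radical, defines a Koszul algebra, and has $\reg I\leq n$.
\end{proposition}
\begin{proof}
Koh \cite{Koh} constructed ideals $\mathfrak a$, generated by quadrics in polynomial rings $B_0$ with $O(r)$ variables, such that $\reg\mathfrak a\geq2^{2^{r-1}}-1$. Take $r$ large, and let $\mathfrak n$ be the maximal ideal of $B_0$. The module $\mathfrak n/\mathfrak a$ has a linear presentation with $O(r^2)$ relations, and its regularity is at least $\reg\mathfrak a-1$. Pad its presentation matrix with zeros to an $s\times s$ matrix $X_0$, where $s=O(r^2)$.

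\emph{Step 1: the ideal.} Let $X=(x_{ij})$ be a generic $s\times s$ matrix, and put $B=K[X,y_0,y'_0]$. Let $\mathfrak b$ be the kernel of the surjection $B\to B_0$ given by $X\mapsto X_0$ and $y_0,y'_0\mapsto0$. It is generated by linear forms. In $S=B[y_1,y'_1,\ldots,y_s,y'_s,w]$ set
\[
 m_{ik}=y_iy'_k-y_ky'_i,\qquad f_j=\sum_{k=1}^sx_{kj}y_k,\qquad f'_j=\sum_{k=1}^sx_{kj}y'_k,
\]
for $0\leq i,k\leq s$ and $1\leq j\leq s$. Define
\[
 I=(m_{ik},f_j,f'_j)+w\,\mathfrak b+w\,(y_1,y'_1,\ldots,y_s,y'_s).
\]
The number of variables is $n=s^2+2s+3=O(r^4)$.

\emph{Step 2: the initial ideal.} Use a lexicographic order that begins $x_{11}>\cdots>x_{ss}>y_0>\cdots>y_s$, and take an echelon basis of $\mathfrak b$. The leading terms of the generators are $y_iy'_k$ for $i<k$, the terms $x_{jj}y_j$ and $x_{jj}y'_j$, and products of $w$ with other variables. All of them are squarefree quadrics.

We check Buchberger's criterion. The minors $m_{ik}$ form a Gr\"obner basis, and so do the generators divisible by $w$. Consider the S-polynomial of a generator divisible by $w$ and one that is not. Each of its terms is divisible by some $wy_k$ or $wy'_k$ with $k\geq1$, so it reduces to zero. The remaining pairs whose leading terms are not coprime are handled by the identity
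\[
 y_if'_j-y'_if_j=\sum_{k=1}^sx_{kj}m_{ik}.
\]
The cases $i=j$, $i<j$ and $i>j$ treat the pairs $(f_j,f'_j)$, $(f'_j,m_{ij})$ and $(f_j,m_{ji})$ respectively. In each case all other summands have smaller leading terms. So the generators form a Gr\"obner basis.

\emph{Step 3: the square.} Give $B$ bidegree $(0,0)$, give $y_k,y'_k$ bidegree $(1,0)$ for $k\geq1$, and give $w$ bidegree $(0,1)$. Put $M=I_{(1,0)}\subseteq B^{2s}$. Then $(I^2)_{(1,1)}=w\,\mathfrak bM$. Every shift in the minimal resolution of $I^2$ has a bidegree of sum at least two. So the part of that resolution in bidegree $(1,1)$ is a $B$-free resolution of $w\,\mathfrak bM$ whose shifts occur among those of $I^2$. Hence $\reg I^2\geq\reg_B\mathfrak bM$.

The tensor product of the complexes $X:B^s\to B^s$ and $(-y'_0,y_0):B\to B^2$ is acyclic, because the two maps are injective and involve disjoint variables. It resolves $B^{2s}/M$. Thus $M$ has the linear resolution
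\[
 0\to B^s(-3)\to B^s(-2)\oplus B^{2s}(-2)\to M\to0,
\]
in which the first map has the components $X$ and a matrix with entries in $(y_0,y'_0)$. So $\reg M=2$. Modulo $\mathfrak b$ the second component vanishes, and $M/\mathfrak bM$ has $(\mathfrak n/\mathfrak a)(-1)$ as a summand. Therefore
\[
 \reg\mathfrak a\leq\reg(M/\mathfrak bM)\leq\max\{2,\ \reg\mathfrak bM-1\}.
\]
We conclude that $\reg I^2\geq\reg\mathfrak a$.
\end{proof}

\section{Further questions}
\begin{enumerate}
\item \emph{Singularities.} Inequality \eqref{eq:main} holds for edge ideals and for lci Koszul schemes, but not for all reduced Koszul algebras. Is there a condition on singularities that covers both cases? Does \eqref{eq:main} hold for Koszul toric rings?
\item \emph{The eventual constant.} When is the bound of Theorem~\ref{thm:main}(ii) an equality? For a gap-free algebra with no known degeneration to a graph, from which exponent on are the powers linear?
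\item \emph{Linear syzygies.} A graph is gap-free exactly when its edge ideal is linearly presented. For which Koszul algebras does linear presentation imply $\zeta(R)=1$?
\item \emph{Positive characteristic.} Our arguments use characteristic zero for the cotangent complex and its symmetric powers. Does \eqref{eq:main} hold over every field?
\end{enumerate}

\end{document}
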